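\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
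\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title{Rationality and unirationality of the Hurwitz spaces $\mathcal H_{g,g-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14H51, 14E08, 14M20}
\keywords{Hurwitz space, rationality, unirationality}

\begin{abstract}
Damadi and Schreyer proved that the Hurwitz space $\mathcal H_{9,8}$ is unirational. We show that $\mathcal H_{g,g-1}$ is rational for $3\le g\le 10$, unirational for $g=11$, and not unirational for $g\ge 13$. Only $g=12$ is left open. We also complete the list of unirational Hurwitz spaces in genus $g\le 11$: the space $\mathcal H_{g,d}$ is unirational exactly when $g\le 9$ or $d\le 10$. No computer calculations are used.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. The Hurwitz space
$$
\sH_{g,d}=\{f\colon C\to\PP^1 \mid g(C)=g,\ \deg f=d,\ f \text{ simply branched}\}
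$$
is an irreducible variety. Its dimension is the number $w=2g+2d-2$ of branch points.

It is classical that $\sH_{g,d}$ is unirational for $d\le5$, see \cite{AC}. Geiss \cite{Ge} treated many cases with $d=6,7$, and Mukai's models of canonical curves cover the range $g\le 9$, $d\ge g$. The last case with $g\le 9$ was settled with plane octics and a Macaulay2 computation.

\begin{theorem}[Damadi--Schreyer, \cite{DS}]
The space $\sH_{9,8}$ is unirational.
\end{theorem}

Schreyer and Tanturri \cite{ST} added $\sH_{12,8}$, and Keneshlou and Tanturri \cite{KT} added $\sH_{10,8}$ and $\sH_{13,7}$. A table of the known cases is given in \cite[Figure 1]{ST}. For $g=10,11$ it records unirationality for $d\le 8$. On the other hand, for $d>g\ge10$ the space $\sH_{g,d}$ is not unirational, because it dominates the universal Picard variety, which has non-negative Kodaira dimension \cite{CKV}. In genus at most $11$ this leaves the five pairs
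$$
(g,d)=(10,9),\ (10,10),\ (11,9),\ (11,10),\ (11,11).
$$

We strengthen the theorem of Damadi and Schreyer to rationality, and we decide the unirationality of $\sH_{g,g-1}$ in every genus but one.

\begin{theorem}\label{main}
The Hurwitz space $\sH_{g,g-1}$ is
\begin{enumerate}
\item rational for $3\le g\le 10$,
\item unirational for $g=11$,
\item not rationally connected, and hence not unirational, for $g\ge13$.
\end{enumerate}
\end{theorem}

We have not been able to decide the case $g=12$. Our methods do settle all five pairs above.

\begin{theorem}\label{list}
Let $2\le g\le 11$ and $d\ge2$. Then $\sH_{g,d}$ is unirational if and only if $g\le 9$ or $d\le 10$. The spaces $\sH_{10,9}$ and $\sH_{10,10}$ are rational.
\end{theorem}

In genus $9$ a pencil of degree $8$ gives a quadric of rank $4$ through the canonical curve. In Section 3 we extend this quadric to Mukai's homogeneous variety, and then choose the quadric before the curve.

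In Section 4 we rebuild a canonical curve from a hyperplane section. R\'ios Ortiz \cite{RO1} recently showed that a general self-associated set of $18$ points in $\PP^8$ extends to a unique canonical curve of genus $10$. Using self-adjoint operators, he deduced that $\sM_{10}$ is stably rational \cite{RO2}. We use the same circle of ideas. Our point sets are special, however, so we prove the extension statement that we need.

In Section 5 we pass from genus $10$ to genus $11$ through nodal curves on K3 surfaces, as Farkas and Verra \cite{FV2} and Barros \cite{Ba} did for pointed surfaces. A Lazarsfeld--Mukai bundle carries the pencil along.

Section 6 proves the negative statement. As in Farkas and Verra's study of the universal theta divisor \cite{FV1}, we compare the canonical class with a geometric divisor and a divisor of small slope on $\Mbar_g$. For earlier work on the canonical class of Hurwitz spaces see \cite{Fa,FM}.

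\section{Preliminaries and Notations}

We write $\sim$ for birational equivalence. Quotients by groups are understood birationally.

Let $g\ge4$ and $\frac{g+2}{2}\le d\le g$. The universal Brill--Noether locus
$$
\sW^1_{g,d}=\{(C,A)\mid C\in\sM_g,\ A\in\Pic^d(C),\ h^0(A)\ge2\}
$$
is irreducible of dimension $2g+2d-5$. It dominates $\sM_g$ and is birational to $\sH_{g,d}/\mathrm{PGL}_2$, see \cite{AC} and \cite[Chapter XXI]{ACG}. At a general point, $C$ has no automorphisms, $|A|$ is a base point free pencil, and $\dim|K_C-A|=g-d$. The system $|K_C-A|$ is base point free if $d<g$, and it consists of a general effective divisor if $d=g$.

Let $\sD_{g,d}$ be the space of pairs $(C,D)$, where $D$ is an effective divisor of degree $d$ with $h^0(D)=2$. It has dimension $2g+2d-4$. A cover with polar divisor $D$ is an element of $H^0(\sO_C(D))$, so
\begin{equation}\label{HD}
\sH_{g,d}\sim\sD_{g,d}\times\PP^2 .
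\end{equation}

We use two standard facts on quotients.
\begin{itemize}
\item \emph{The no-name lemma.} Let $G$ act generically freely on $X$. Let $Y\to X$ be an equivariant affine bundle, or a Grassmann bundle of an equivariant vector bundle. Then $Y/G\sim X/G\times\PP^r$, where $r$ is the fiber dimension.
\item \emph{Miyata's theorem} \cite{Mi}. Over any field $k$, the quotient of a vector space by a group of triangular matrices is $k$-rational. In characteristic zero this applies to linear actions of connected split solvable groups.
\end{itemize}

\section{Construction in genus 9}

Let $U$ be a symplectic space of dimension $6$. Put $G=\mathrm{Sp}(U)$ and $E=\ker(\wedge^3U\to U)$, and let $\Sigma\subset\PP(E)=\PP^{13}$ be the Lagrangian Grassmannian, of dimension $6$.

\begin{theorem}[Mukai, {\cite[Theorems A and B]{M2}}]\label{mukai}
A smooth curve of genus $9$ is a transversal section $\Sigma\cap\PP^8$ if and only if it has no $g^1_5$. The subspace $\PP^8$ is then unique up to $G$.
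\end{theorem}

For $\xi\in\mathfrak{sp}(U)$ the quadratic form $q_\xi(v)=\xi v\wedge v$ on $E$ vanishes on $\Sigma$. The variety $\Sigma$ is arithmetically Cohen--Macaulay, and a smooth curve section $C$ lies on $21$ independent quadrics. So $\xi\mapsto q_\xi$ identifies $\mathfrak{sp}(U)$ with the space of quadrics through $C\subset\PP^8$. We choose data as follows.
\begin{enumerate}
\item Choose a regular semisimple $[\xi]\in\PP(\mathfrak{sp}(U))$ with $q_\xi$ nondegenerate.
\item Choose a $7$-dimensional $q_\xi$-isotropic subspace $\Lambda\subset E$.
\item Choose a $9$-dimensional subspace $P$ with $\Lambda\subset P\subset E$.
\item Put $C=\Sigma\cap\PP(P)$ and $D=\Sigma\cap\PP(\Lambda)$.
\end{enumerate}
The space $X$ of triples $([\xi],\Lambda,P)$ has dimension $20+21+10=51$.

\begin{proposition}\label{X}
The variety $X$ is irreducible, and $X/G$ is rational of dimension $30$.
\end{proposition}

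\begin{proof}
Conjugate $\xi$ into the Lie algebra $\mathfrak t$ of a maximal torus $T$. The weights of $E$ are $\pm e_i$ and $\pm e_1\pm e_2\pm e_3$, and $q_\xi$ pairs opposite weight lines. Let $E'$ be the sum of the first six weight lines. Let $I$ be the sum of those four of the remaining lines whose weight has an even number of minus signs.

The subspace $\Lambda_0=I\oplus E_{e_1}\oplus E_{e_2}\oplus E_{e_3}$ is maximal isotropic, and it is invariant under permutations of the $e_i$. One sign change replaces five of its seven weight lines by their opposites, so it moves $\Lambda_0$ to the other family of maximal isotropic subspaces. Hence $X$ is irreducible and $X/G\sim X_0/N$. Here $X_0$ consists of the triples with $\xi\in\mathfrak t$ and $\Lambda$ in the family of $\Lambda_0$. The group $N$ is the preimage, in the normalizer of $T$, of the group $W(D_3)\cong S_4$ of signed permutations with an even number of sign changes.

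A general $\Lambda$ meets $I$ trivially. Then $\Lambda\cap(E'\oplus I)$ is the graph of an arbitrary linear map $\Lambda'\to I$, where $\Lambda'\subset E'$ is maximal isotropic. The subspaces $\Lambda$ with a given graph form a torsor under $\wedge^2I$. Thus the pairs $([\xi],\Lambda)$ form, birationally, a tower of two $N$-equivariant affine bundles over the space $Z$ of pairs $([\xi],\Lambda')$, with $\Lambda'$ in one family.

The group $N/T=S_4$ acts faithfully on $\PP(\mathfrak t)$. The fibers of $Z\to\PP(\mathfrak t)$ contain an open cell $\CC^3$ on which $T$ acts, up to sign changes of the $e_i$, by the characters $e_i+e_j$ with $i<j$. These form a basis of the character lattice of $T/\{\pm1\}$. So $N/\{\pm1\}$ acts generically freely on $Z$, and $Z/N\sim\PP(\mathfrak t)/S_4$ is a rational surface.

Finally, $P$ varies in the Grassmann bundle $\GG(2,(E/\Lambda)\otimes\det\Lambda)$. The element $-1$ acts trivially on this vector bundle, because $\dim\Lambda$ is odd. The no-name lemma finishes the proof.
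\end{proof}

\begin{theorem}
The construction defines a birational map $X/G\dashrightarrow\sD_{9,8}$.
\end{theorem}

\begin{proof}
The form $q_\xi|_P$ has rank $4$ and radical $P^\perp$. The group $\mathrm{SO}(q_\xi)$ acts transitively on the $12$-dimensional quadric $Q_\xi\supset\Sigma$. By Kleiman's transversality theorem, for a general triple $C$ is a smooth curve which misses $\PP(P^\perp)=\PP^4$, and $D$ is reduced and finite.

The two rulings of $Q_\xi\cap\PP(P)$ therefore cut out two residual base point free pencils on $C$, and $D$ belongs to one of them. Their degrees are the intersection numbers of $\Sigma$ with the two families of $\PP^6$'s in $Q_\xi$. These agree because $X$ is irreducible, so both are $8$.

The curve, the two pencils and $D$ determine the triple up to $G$ and finitely many choices. Indeed, $C$ determines $P$ by Theorem \ref{mukai}, the pencils determine $[\xi]$, and $D$ determines $\Lambda$. So these data depend on $30$ parameters.

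Suppose that $h^0(D)\ge3$ in general. The curve $C$ has gonality at least $6$, hence Clifford index at least $3$ by \cite{CoM}. So $h^0(D)=h^0(K_C-D)=3$. Since $C$ has no $g^1_4$, the system $|D|$ maps $C$ birationally onto a plane octic or two-to-one onto a smooth quartic. The pairs $(C,\sO(D))$ then depend on at most $32-8=24$ parameters in the first case and $6+8=14$ in the second. The two pencils and $D$ add $2+2+1$ parameters. This gives at most $29$, a contradiction.

Hence $h^0(D)=2$, and $(C,D)$ determines both pencils. The map to the $30$-dimensional variety $\sD_{9,8}$ is thus dominant. A general $C$ has no automorphisms, so Theorem \ref{mukai} shows that the map is generically injective.
\end{proof}

Together with Proposition \ref{X} and \eqref{HD} this gives:

\begin{corollary}\label{nine}
The space $\sH_{9,8}$ is rational.
\end{corollary}

\section{Construction from a hyperplane section}

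In this section $4\le g\le10$, $g\ne9$ and $\frac{g+2}2\le d\le g$. Put
$$
n=g-1,\qquad d'=2n-d,\qquad c=\tfrac12(g-1)(10-g).
$$
A general canonical curve $C\subset\PP^{n}$ of genus $g$ satisfies
\begin{equation}\label{wahl}
H^1(\PP^n,\sI_C^2(k))=0\ \text{ for }k\ge3,\qquad h^0(N_C(-1))=g+c.
\end{equation}
The vanishing is due to Wahl \cite[Corollary 5.7]{Wa}. For the equality, recall that $h^0(N_C(-1))-g$ is the corank of the Gaussian map $\wedge^2H^0(K_C)\to H^0(3K_C)$, see \cite[Corollary 1.6]{Wa}. This map is injective for $g\le8$ by \cite{CM} and for $g=10$ by \cite{CHM}.

Let $\Gamma=C\cap\{x=0\}$ be a reduced hyperplane section. Let $I$ and $R$ be the ideal and the coordinate ring of $C$. Then $\bar I=I/xI$ and $\bar R=R/xR$ are those of $\Gamma\subset\PP^{n-1}$. Put $T_k=\Hom(\bar I,\bar R)_{-k}$. The partial derivatives span an $n$-dimensional subspace $\partial\subset T_1$.

\begin{lemma}\label{Tk}
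If $C$ satisfies \eqref{wahl}, then for every reduced hyperplane section we have $\sum_{k\ge1}\dim T_k=g+c$ and $T_1\ne\partial$.
\end{lemma}

\begin{proof}
Since $\omega_R=R(1)$, local duality shows that $\Ext^1_R(I/I^2,R)_{-k}$ is dual to
$$
H^1_{\mathfrak m}(I/I^2)_{k+1}=H^1(\sI_C^2(k+1)).
$$
This vanishes for $k\ge2$. Multiplication by $x$ therefore gives exact sequences
$$
0\to H^0(N_C(-k-1))\to H^0(N_C(-k))\to T_k\to0\qquad(k\ge1),
$$
and the first claim follows.

View the elements of $T_k$ as sections of $N_\Gamma(-k)$. A nonzero element of $\partial$ vanishes at no more than one point of $\Gamma$. If $T_1=\partial$, then $T_2$ is killed by every linear form through two points of $\Gamma$. These forms have no common zero on $\Gamma$, so $T_2=0$. Then $T_k=0$ for all $k\ge2$, which contradicts the first claim.
\end{proof}

Let $\sZ_{g,d}$ be the space of $(C,p_1,\dots,p_{2n})$ such that $\Gamma=\sum p_i$ is a reduced canonical divisor and, for $D=p_1+\dots+p_d$, the pair $(C,\sO(D))$ lies in a sufficiently small dense open subset of $\sW^1_{g,d}$. It has pure dimension $3g+d-4$, and
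\begin{equation}\label{Y}
\sY_{g,d}:=\sZ_{g,d}/(S_d\times S_{d'})\sim\sD_{g,d}\times\PP^{g-d}.
\end{equation}

We use the classical description of self-associated points by isotropic subspaces, see \cite{EP}. Let $\omega$ be a differential with divisor $\Gamma$. Trivialize $K_C$ at $p_i$ so that $\operatorname{Res}_{p_i}(\eta^2/\omega)=\eta(p_i)^2$. This trivialization is unique up to sign. By the residue theorem, $\Lambda=H^0(K_C)/\langle\omega\rangle$ is a maximal isotropic subspace of $\CC^{2n}=\CC^d\oplus\CC^{d'}$ for the standard quadratic form. The coordinate functions give back $\Gamma\subset\PP(\Lambda^*)$. Moreover $e=\Lambda\cap\CC^d$ is a line, since $h^0(D)=2$.

Let $\sS$ be the space of pairs $(e,\Lambda)$, where $e\subset\CC^d$ is an isotropic line and $\Lambda\supset e$ is maximal isotropic in $\CC^{2n}$. It has two rational components, which are exchanged by a sign change, and
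$$
\dim\sS=d-2+\binom{n-1}2=\dim\sZ_{g,d}-c.
$$
The product $\fB=\fB_d\times\fB_{d'}$ of the two groups of signed permutations acts on $\sS$. We have defined a map
$$
\varphi\colon\sZ_{g,d}\longrightarrow\sS/\{\pm1\}^{2n}.
$$

\begin{proposition}\label{S}
For $d=g-1$ and $d=g$, the group $\fB/\{\pm1\}$ acts generically freely on $\sS$, and $\sS/\fB$ is rational.
\end{proposition}

\begin{proof}
The line $e$ varies in the Fermat quadric $Q\subset\PP^{d-1}$. The quotient $Q/\fB_d=\PP^{d-2}/S_d$ is a weighted projective space, hence rational. Let $k$ be its function field. With $e^\perp$ taken in $\CC^d$, the bundle $\Hom(e,e^\perp/e)$ descends to a $k$-vector space $V$ of dimension $d-2$. It carries a quadratic form with values in a one-dimensional $k$-space, which we identify with $k$. At a general point of $Q$ the space $V$ is then isometric to $e^\perp/e$, canonically up to sign.

For general $\Lambda$, the space $J=\Lambda\cap\CC^{d'}$ is isotropic of dimension $g-d\le1$. Giving $\Lambda$ amounts to giving $J$ and an anti-isometry $e^\perp/e\to J^\perp/J$. An element of $\fB$ which acts trivially on a component of $\sS$ acts trivially on $Q$, so up to sign it is $(1,\beta)$. Then $\beta$ preserves every $J$ and acts trivially on $J^\perp/J$, so $\beta=1$. This proves the first claim.

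Let $N$ be the space $V$ with the opposite form, plus a hyperbolic plane if $d=g-1$. In the latter case let $u$ be an isotropic vector of this plane, and let $P=\GG_m\ltimes V$ be the group of isometries of $N$ which preserve $ku$ and act trivially on $u^\perp/ku$. For $d=g$ let $u\in N$ be any nonzero vector and let $P$ be trivial. By Witt's theorem our anti-isometry lifts to an isometry $N\to\CC^{d'}$, which is unique up to $P$. Pulling back the coordinate axes identifies the generic fiber of $\sS/\fB\to Q/\fB_d$ birationally with $\mathrm{Fr}(N)/P$. Here $\mathrm{Fr}(N)$ is the $k$-variety of unordered orthogonal decompositions of $N$ into lines.

Choose $v\in V$ independent of $u$. The plane $\Pi=ku+kv$ is $P$-invariant, so $P$ acts linearly on
$$
\mathcal A=\{a\in\operatorname{End}N\mid a\text{ self-adjoint},\ a(u)\in\Pi\}/k\cdot\mathrm{id}.
$$
In a general decomposition the coordinates $u_i$ are nonzero and the ratios $v_i/u_i$ are distinct. So there is exactly one diagonal operator with $a(u)=v$, and its eigenlines give back the decomposition. Conversely, a general element of $\mathcal A$ has distinct eigenvalues and defines such a decomposition. Hence $\mathrm{Fr}(N)\sim\PP(\mathcal A)$ equivariantly. The quotient $\mathcal A/(P\times\GG_m)$ is $k$-rational by Miyata's theorem.
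\end{proof}

\begin{theorem}\label{ext}
The map $\varphi$ is dominant, and it is birational for $g=10$. For $d=g-1$ and $d=g$ we have $\sY_{g,d}\sim\sS/\fB\times\PP^c$.
\end{theorem}

\begin{proof}
Let $F$ be the space of triples $(e,\Lambda,C)$, where $C\subset\PP(\Lambda^*\oplus\CC)$ is a canonical curve with hyperplane section $\Gamma\subset\PP(\Lambda^*)$, and $(C,\Gamma)$ is a point of $\sZ_{g,d}$ over $(e,\Lambda)$. The $g$-dimensional group $\Aff=\GG_m\ltimes\Lambda^*$ of projectivities fixing the hyperplane pointwise acts freely on $F$.

The set $\Gamma$ imposes $2n-1$ conditions on quadrics. It therefore does not lie in the union of two disjoint linear subspaces, since otherwise the residue relation would split into two relations. So a projectivity fixing each $p_i$ belongs to $\Aff$. Hence the orbits of $\Aff$ and $\{\pm1\}^{2n}$ together on $F$ are the points of $\sZ_{g,d}$. In particular $F$ has pure dimension $\dim\sS+c+g$.

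Take a component of $F$, and let $F_k$ be its image under truncation of the ideal of $C$ modulo $x^{k+1}$. Then $F_0\subset\sS$, and $F_k$ is the whole component for large $k$. The flat graded liftings of a given truncation from order $k-1$ to order $k$ form a torsor under $T_k$, if there are any. Therefore
$$
\dim F_0\le\dim\sS,\qquad\dim F_k\le\dim F_{k-1}+\dim T_k .
$$
By Lemma \ref{Tk} all these inequalities are equalities. So $F_0$ is dense in a component of $\sS$, and each $F_k$ is birationally the affine bundle of all liftings over $F_{k-1}$. In particular $\varphi$ is dominant, and $F$ has exactly one component over each component of $\sS$.

The first stage $F_1$ is the vector bundle with fibers $T_1$. The group $\Aff$ acts on it by scalars and by translations by $\partial$. Since $T_1\neq\partial$, this action is generically free with quotient $\PP(T_1/\partial)$. Hence $F/\Aff$ is birationally a $\fB$-equivariant tower of affine bundles over the projective bundle $\PP(T_1/\partial)\to\sS$. Its total fiber dimension is $c$. For $g=10$ we have $c=0$, so $\varphi$ is birational.

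The element $-1\in\fB$ acts on $F$ as an element of $\Aff$, and it acts trivially on the vector bundle $(T_1/\partial)\otimes e$. The last claim now follows from Proposition \ref{S} and the no-name lemma.
\end{proof}

\begin{corollary}\label{ten}
For $4\le g\le10$ and $g\ne9$, the spaces $\sH_{g,g-1}$ and $\sH_{g,g}$ are rational. For $6\le d\le10$, the space $\sZ_{10,d}$ is irreducible and unirational.
\end{corollary}

\begin{proof}
For $d=g-1,g$ the space $\sY_{g,d}$ is rational, and $\sH_{g,d}\sim\sY_{g,d}\times\PP^{2-g+d}$ by \eqref{HD} and \eqref{Y}. A component of $\sS$ dominates $\sZ_{10,d}$ via $\varphi^{-1}$.
\end{proof}

The space $\sH_{3,2}$ is open in $\PP^8$. So Corollaries \ref{nine} and \ref{ten} prove Theorem \ref{main}(1).

\section{Construction in genus 11}

Let $\sP$ be the moduli space of pairs $(S,C')$, where $(S,H)$ is a polarized K3 surface of genus $11$ and $C'\in|H|$ is a stable curve. Mukai \cite{M1} proved that $\sP\to\Mbar_{11}$ is birational. The divisor of pairs with a one-nodal curve dominates the boundary divisor $\Delta_0$ by \cite[Theorem 0.3]{Ba}. By Zariski's main theorem, some open subset $\sP^\circ$ containing the general one-nodal pair maps isomorphically onto an open subset of $\Mbar_{11}$.

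Let $d=9$ or $10$. We proceed as follows.
\begin{enumerate}
\item Choose a general point of $\sZ_{10,d-1}$. Put $B=\sO_C(p_1+\dots+p_{d-1})$, $p=p_1$ and $q=p_{18}$.
\item Glue $p$ to $q$. Let $S$ be the K3 surface which contains the resulting nodal curve, and let $\nu\colon C\to S$ be the induced map.
\item Let $E$ be the dual of the kernel of $H^0(B)\otimes\sO_S\to\nu_*B$.
\item Choose a general $V\in\GG(2,H^0(E))$, and let $A$ be the cokernel of $E^*\to V^*\otimes\sO_S$.
\end{enumerate}
Step (3) is the construction of \cite{La}, applied to a sheaf which is not locally free at the node.

\begin{theorem}\label{eleven}
The sheaf $A$ is a line bundle of degree $d$ on a smooth curve $C'\in|H|$, with $H^0(A)=V^*$. The pairs $(C',A)$ so obtained are dense in $\sW^1_{11,d}$. The spaces $\sH_{11,9}$ and $\sH_{11,10}$ are unirational.
\end{theorem}

\begin{proof}
Both $|B|$ and $|K_C-B|$ are base point free, so $p$ and $q$ are general points for the pair $(C,B)$. Thus $\sZ_{10,d-1}$, which has dimension $d+25$, dominates the $(2d+15)$-dimensional space of quadruples $(C,B,p,q)$. In particular step (2) makes sense, and $S$ is general.

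Both linear systems separate $p$ and $q$. So $\nu_*B$ and $\nu_*(K_C-B)$ are globally generated, $E$ is a vector bundle of rank $2$, and dualizing gives
$$
0\to H^0(B)^*\otimes\sO_S\to E\to\nu_*(K_C-B)\to0 .
$$
It follows that $E$ is globally generated, with
$$
\det E=H,\qquad c_2(E)=d,\qquad h^0(E)=14-d,\qquad h^0(E^*)=0.
$$
If $\Pic S=\mathbb ZH$, then $E$ is stable. Indeed, a destabilizing torsion free quotient would be globally generated of degree at most $0$, hence equal to $\sO_S$. So the general $E$ is simple.

By global generation, a general $V\otimes\sO_S\to E$ degenerates along a smooth curve $C'\in|H|$. Its cokernel is the line bundle $K_{C'}-A$, and $\deg A=d$. We get $h^0(K_{C'}-A)=12-d$, and so $H^0(A)=V^*$ by Riemann--Roch. The special choice $V=H^0(B)^*$ gives the nodal curve, so $(S,C')\in\sP^\circ$ for general $V$.

The construction works in families over an open subset of $\sZ_{10,d-1}$. Its parameter space is a Grassmann bundle of dimension $d+25+2(12-d)=49-d$, which is unirational by Corollary \ref{ten}.

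We bound the general fiber of its map to $\sW^1_{11,d}$. The pair $(C',A)$ determines $S$, then $E$, and then $V$ because $E$ is simple. Given $(S,E)$, the subspace $H^0(B)^*\subset H^0(E)$ determines $(C,B,p,q)$ up to the order of $p$ and $q$. This subspace consists of sections which vanish at the node, and the sections of $E$ vanishing at a given point form a space of dimension $12-d$. So the quadruple moves with at most $2+2(10-d)$ parameters. The point of $\sZ_{10,d-1}$ contributes $10-d$ more. The image therefore has dimension at least
$$
49-d-(32-3d)=2d+17=\dim\sW^1_{11,d}.
$$
Choosing in addition a basis of $V$, we obtain a unirational variety which dominates $\sH_{11,d}$.
\end{proof}

The next degree is ruled out by a theorem of Ma.

\begin{proposition}\label{1111}
The space $\sH_{11,11}$ is not unirational.
\end{proposition}

\begin{proof}
Let $\mathcal F_{11,9}$ be the moduli space of $9$-pointed K3 surfaces of genus $11$. Send $(C,A)$ to the K3 surface containing $C$, together with the unique divisor in $|K_C-A|$. This gives a dominant map $\sH_{11,11}\dashrightarrow\mathcal F_{11,9}/S_9$.

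A smooth projective model of $\mathcal F_{11,9}$ carries a nonzero canonical form \cite[Theorems 1.1 and 1.3]{Ma}. Along a fiber $S^9$ this form is the product of the nine $2$-forms with a form from the base, so it is $S_9$-invariant. It descends to a square integrable canonical form on the quotient. Such a form is regular on every smooth projective model, so the quotient is not unirational.
\end{proof}

Theorem \ref{eleven} contains Theorem \ref{main}(2). Together with Corollary \ref{ten} and Proposition \ref{1111} it settles the five pairs of the introduction, and so proves Theorem \ref{list}.

\section{Genus at least 13}

Let $g\ge13$ and $d=g-1$, so that $w=4d\ge48$. We show that $\sW^1_{g,d}$ is not uniruled by bounding its canonical degree on a covering curve.

Let $\pi\colon\sC\to B$ be a family of nodal curves of genus $g$ over a smooth complete curve, with $\sC$ smooth. Put $K=\omega_{\sC/B}$. Let $\lambda$, $\delta$ and $\delta_+=\sum_{i>0}\delta_i$ be the degrees of the usual classes for its stable model. For a line bundle $L$ on $\sC$ put
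$$
\Theta(L)=-\deg R\pi_*L=\tfrac12L(K-L)-\lambda .
$$
If $L$ has degree $d$ on the fibers, this number does not change when we add a multiple of a fiber to $L$.

\begin{lemma}\label{ineq}
If some fiber of $(\sC,L)$ is a general point of $\sW^1_{g,d}$, then
$$
14\lambda-2\delta+2\Theta(L)\ge7\delta_+ .
$$
\end{lemma}

\begin{proof}
Contracting a $(-1)$-curve does not increase $\Theta$, so we may assume that $\pi$ is relatively minimal. We may also assume that $L$ minimizes $\Theta$ among its twists by vertical divisors. Then the same holds for $M=K-L$. For an effective vertical divisor $Z$, minimality gives $2ZL-Z^2\ge ZK\ge0$.

Take for $Z$ the fixed divisor of the evaluation map of the rank $2$ bundle $\pi_*L$. Counting the remaining base points gives $(L-Z)^2\ge d\deg\pi_*L$. Hence $L^2\ge d\deg\pi_*L$, and likewise $M^2\ge d\deg\pi_*M$. By duality $\deg\pi_*L+\deg\pi_*M\ge-\Theta(L)$. Since $L^2+M^2=12\lambda-\delta-4(\lambda+\Theta(L))$, we obtain
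\begin{equation}\label{bp}
8\lambda-\delta+(g-5)\Theta(L)\ge0 .
\end{equation}

We now use the effective divisors of \cite{EH}. If $g+1$ is composite, a Brill--Noether divisor has class proportional to
$$
(g+3)\lambda-\tfrac{g+1}6\delta_0-\sum i(g-i)\delta_i .
$$
Otherwise $g=2k-2\ge16$, and the Petri divisor has class proportional to
$$
(6k^2+k-6)\lambda-k(k-1)\delta_0-\sum b_i\delta_i,\qquad b_i\ge(2k-3)(3k-2).
$$
In both cases the slope is at most $7-\frac1{g-6}$, and the coefficient of each $\delta_i$ with $i>0$ is at least five times that of $\delta_0$. As $\lambda\ge0$, this gives
\begin{equation}\label{slope}
\Bigl(7-\frac1{g-6}\Bigr)\lambda-\delta\ge4\delta_+ .
\end{equation}
Multiply \eqref{bp} by $\frac2{g-5}$, multiply \eqref{slope} by $\frac{2(g-6)}{g-5}\ge\frac74$, and add.
\end{proof}

Consider an admissible cover \cite{HM} of a stable $w$-pointed rational curve. A node $e$ of the target cuts the target into two sides. We call one of them \emph{small}, chosen so that it contains $i(e)\le w/2$ branch points.

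The connected components of the preimages of the two sides are the \emph{pieces}. They are joined at the nodes over $e$, which have ramification indices $m_j$ with $\sum m_j=d$. A \emph{leaf} is a piece of arithmetic genus $0$ which contains only one of these nodes. We say that $e$ is
\begin{itemize}
\item \emph{polynomial}, if all pieces over the small side are leaves;
\item \emph{triple}, if it is polynomial and the $m_j$ are $3,1,\dots,1$;
\item a \emph{bridge}, if $i(e)=4$ and some piece of degree $2$ is branched over all four points.
\end{itemize}
Put
$$
c_e=\begin{cases}
2/3&\text{if $e$ is triple},\\
2&\text{if $i(e)\le4$ and $e$ is neither polynomial nor a bridge},\\
1&\text{otherwise}.
\end{cases}
$$
Let $\Delta$ be the boundary of $\Mbar_{0,w}$, and put $\Omega=K_{\Mbar_{0,w}}+\Delta=\psi-\Delta$.

\begin{proposition}\label{global}
Consider a family of admissible covers over a smooth complete curve $B$, one of whose members is general. Let $xy=t^{l_e}$ be the local equation of the target at the node $e$. Then $\deg_B\Omega\ge\sum_ec_el_e$.
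\end{proposition}

\begin{proof}
After a base change we may assume that the $l_e$ are sufficiently divisible. Let $\sC$ be the minimal resolution of the source, and let $f$ be its map to the target family. In each singular target keep the component which lies on no small side, and contract the others. This gives a $\PP^1$-bundle. Let $-2h$ be the pullback of its relative canonical class, so that $h^2=0$, and put $\ell=f^*h$.

The target family has relative canonical class $\omega=-2h+\sum F_e$, where $F_e$ is $l_e$ times the small side of $e$. The $F_e$ are orthogonal to $h$ and to each other, and $F_e^2=-l_e$. We have $K=f^*\omega+R$, where the ramification divisor satisfies $R\cdot f^*\omega=\psi$ and $R^2=-\psi/2$. Hence
$$
K^2=\tfrac32\psi-d\sum l_e,\qquad 2\ell K=\sum i(e)l_e-\psi .
$$
Call a node of a fiber a \emph{tail node} if it cuts off a curve of genus $0$, its tail. If $\sC$ has $\tau$ tail nodes, then $K^2=12\lambda-\delta-\tau$. For any vertical divisor $Z$ we therefore have
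\begin{align*}
\deg\Omega&=K^2+\ell K+\sum\bigl(d-1-\tfrac12i(e)\bigr)l_e\\
&=14\lambda-\delta-\tau+2\Theta(\ell-Z)+Z(K-2\ell)+Z^2+\sum\bigl(d-1-\tfrac12i(e)\bigr)l_e .
\end{align*}

The $j$-th node over $e$ becomes a chain with $l_e/m_j$ nodes in $\sC$. Put $\epsilon_j=1$ if it is nonseparating, $\epsilon_j=-1$ if it is a tail node, and $\epsilon_j=8$ otherwise. We take $Z=\sum Z_e$, where the multiplicity of $Z_e$ jumps only along the chains over $e$. Then the $Z_e$ are mutually orthogonal, and $-Z_e^2$ is the sum of the squares of the jumps. Lemma \ref{ineq} gives $\deg\Omega\ge\sum\gamma_el_e$, with
$$
\gamma_e=d-1-\frac{i(e)}2+\sum_j\frac{\epsilon_j}{m_j}+\frac{Z_e(K-2\ell)+Z_e^2}{l_e}.
$$
It remains to choose $Z_e$ so that $\gamma_e\ge c_e$.

Let $\theta=0$ or $\frac12$. Give $Z_e$ multiplicity $\theta l_e$ over the small side and $0$ over the other side. Along the $j$-th chain use jumps $\theta m_j$ if this is an integer, and put $\eta_j=0$. Otherwise use the jumps $\theta m_j\pm\frac12$ equally often, and put $\eta_j=\frac14$. The class $K-2\ell$ has degree $i(e)-d$ over the small side, so the last term of $\gamma_e$ equals
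$$
\theta(i(e)-d)-\theta^2d-\sum\eta_j/m_j .
$$

We improve this choice at each tail node. Let $n_j$ be the degree of $\ell$ on the tail, so that $K-2\ell$ has degree $-1-2n_j$ there. Change all jumps on the chain, read towards the tail, to $-n_j$, and shift the multiplicities on the tail accordingly. This increases $\gamma_e$ by $(u_j^2+u_j+\eta_j)/m_j$. Here $u_j=n_j+\theta m_j$ if the tail starts over the small side, and $u_j=n_j-\theta m_j$ otherwise.

\emph{The choice $\theta=\frac12$.} Now $\gamma_e=-1+\sum\gamma_j$, where
$$
\gamma_j=\frac{m_j}4+\frac{u_j^2+u_j-1}{m_j}\ \text{ for tail nodes},\qquad
\gamma_j=\frac{m_j}4+\frac{\epsilon_j-\eta_j}{m_j}\ \text{ for the others}.
$$
Nonseparating nodes have $\gamma_j\ge1$, and if there is one over $e$ then there are at least two. Separating nodes other than tail nodes have $\gamma_j\ge2$. If the tail is a leaf, then $u_j=m_j/2$ and
$$
\gamma_j=p(m_j):=\frac{m_j+1}2-\frac1{m_j}\ge0 .
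$$
For any other tail $u_j\ge m_j/2+1$, and so $\gamma_j\ge3$.

Hence $\gamma_e\ge1$ unless every node over $e$ cuts off a leaf. In that case the leaves make up the preimage of one side. They carry $\sum(m_j-1)<w/2$ branch points, so $e$ is polynomial and $\sum(m_j-1)=i(e)\ge2$. We have $p(1)=0$, $p(2)=1$, $p(3)=\frac53$, and $p(m)>2$ for $m\ge4$. So $\gamma_e=\frac23$ if $e$ is triple, and $\gamma_e\ge1$ otherwise.

\emph{The choice $\theta=0$.} We use this when $c_e=2$. By Riemann--Hurwitz, $\gamma_e+1$ is a sum over the pieces $Y$ above the small side. The piece $Y$ contributes at least
$$
\chi(\sO_Y)+\sum_{j\in Y}\Bigl(\frac{m_j-1}2+\frac{\epsilon'_j}{m_j}\Bigr),
$$
where $\epsilon'_j=-1$ if $Y$ is a leaf and $\epsilon'_j=|\epsilon_j|$ otherwise. Indeed, in the latter case $n_j\ge1$ at every tail node of $Y$.

A leaf thus contributes $p(m_j)\ge0$, and any other piece of genus $0$ contributes at least $3$. Since $i(e)\le4$ and $e$ is not a bridge, a piece of positive genus has genus $1$ and a single node, with $m_j=2$ or $3$. It contributes $\frac{m_j-1}2+\frac8{m_j}\ge3$. Not all of these pieces are leaves, so $\gamma_e\ge2$.
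\end{proof}

Let $X$ be a smooth projective model of $\sW^1_{g,d}$. Choose a finite Galois cover $X'\to X$, with $X'$ normal, which carries the corresponding family of admissible covers with ordered branch points outside a subset of codimension $2$. The map $X'\dashrightarrow\Mbar_{0,w}$ is generically finite.

Near a general point of a prime divisor $D\subset X$, the cover has the form $(t,y)\mapsto(s,y)$ with $s=t^N$. The inertia group $G=\langle\sigma\rangle$ acts on the admissible cover over $t=0$. We now normalize the lengths so that the smoothing parameter of the node $e$ has order $Nl_e$ in $t$. Write the pullback of a local generator of $\Omega$ as a unit times $t^{Na}\,\frac{dt}t\wedge dy$. Then $a=a_D\ge0$, and after pullback to $X'$ we have
\begin{equation}\label{can}
K_X=\Omega+\sum_D(a_D-1)D .
\end{equation}
The following estimate is an analogue of the Reid--Tai analysis in \cite{HM}.

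\begin{lemma}\label{local}
For every $D$ we have $a+\sum_ec_el_e\ge1$.
\end{lemma}

\begin{proof}
Suppose that the sum is less than $1$. We work with the dual tree of the target.

\emph{Step 1: two lower bounds.} The stabilizer $G_x$ of a vertex $x$ acts on the component $\PP_x$ through a cyclic group of some order $k=k_x$. If $k>1$, the special points of $\PP_x$ form $j\ge1$ free orbits and $r\le2$ fixed points. We call $(k,j,r)$ the type of $x$.

The tangent space to the moduli of this pointed line is the sum of the tangent lines at the special points, modulo $\mathfrak{sl}_2$. So the age of any generator of $G_x$ on it, or on its dual, is at least
$$
\alpha_x=\frac{j(k-1)}2-\begin{cases}1&\text{if }r=0,\\ (k-1)/k&\text{if }r=1,\\ 0&\text{if }r=2.\end{cases}
$$
These numbers are non-negative by stability. Put $\alpha_x=0$ if $k=1$.

Choose coordinates along the boundary stratum of $\Mbar_{0,w}$ which are eigenfunctions of $\sigma$. One that transforms like $t^b$, with $0\le b<N$, pulls back to a multiple of $t^b$. The logarithmic differentials of the boundary equations pull back to logarithmic forms. Hence $a$ is at least the age of $\sigma$ on the cotangent space of the stratum. Inducing from $G_x$ to $G$ does not lower the age. So $a\ge\sum\alpha_x$, where the sum is over the $G$-orbits of vertices.

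The tree has a $G$-invariant center. This is either a vertex which lies on no side with at most $w/2$ branch points, or an edge with $w/2$ branch points on each side. Orient the other edges away from the center. Let $e$ run from $x$ to $y$. Its stabilizer is $G_y$, which acts on $\PP_x$ through a group of some order $k'$. The subgroup of index $\operatorname{lcm}(k',k_y)$ in $G_y$ acts trivially on both branches at $e$, so it fixes $t^{Nl_e}$. Therefore the lengths in the orbit of $e$ add up to at least $1/\operatorname{lcm}(k',k_y)$. We call $e$ \emph{free} if $k'=1$.

Let $F(e)$ be the part of $\sum\alpha_x+\sum c_el_e$ which comes from the orbit of $e$ and from the orbits of all edges and vertices beyond $e$. By assumption $F(e)<1$.

\emph{Step 2: every free edge $e$ is polynomial, with $i(e)\le4$ and $F(e)\ge\frac13$. Moreover $F(e)\ge\frac12$ unless $e$ is triple.} We use induction on $i(e)$. If $e$ is triple, then $k_y\le2$ and $F(e)\ge\frac13$.

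Otherwise $c_e\ge1$. The inequality $c_e/k_y+\alpha_y<1$ forces $c_e=1$, and it forces $y$ to have type $(2,1,1)$ or $(3,1,1)$. The left hand side is then $\frac12$ or $\frac23$ respectively. If the non-fixed special points of $\PP_y$ are branch points, then $i(e)\le3$, and $c_e=1$ means that $e$ is polynomial. If not, they are conjugate free edges. By induction they must be triple, and $k_y=2$. Then $i(e)=4$, and some piece over the small side has degree at least $3$. So $e$ is not a bridge, and it is again polynomial.

\emph{Step 3: the center is a vertex $x$ with $k_x=1$.} Let $x$ be the central vertex or an end of the central edge, and suppose that $k_x>1$. Since $\alpha_x<1$, there are at most $6$, $4$ or $2$ non-fixed special points, for $r=0,1,2$ respectively. By Step 2 each accounts for at most $4$ branch points. A fixed special point accounts for at most $w/2$.

As $w\ge48$, the type of $x$ must be $(2,1,2)$. So $\alpha_x=\frac12$, and both fixed points are nodes with at least $16$ branch points behind them. One of these is a non-central edge $e$ from $x$ to some $y$. If $k_y=1$, the orbit of $e$ contributes at least $\frac12$, which is too much. If $k_y>1$, then $\alpha_y<\frac12$ forces type $(2,1,1)$ or $(3,1,1)$. Then $i(e)\le12$ by Step 2, a contradiction. Thus $k_x=1$.

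If the center were an edge, $\sigma$ would therefore act trivially on the tensor product of the two tangent lines at this node, whether or not it exchanges them. The length of the edge would be a positive integer, which is impossible.

\emph{Step 4.} All edges at the central vertex $x$ are now free and fixed by $G$. By Step 2 there are at most two of them, and they are polynomial with $i(e)\le4$. So the preimage $C_0$ of $\PP_x$ is a smooth connected curve. The cover $C_0\to\PP_x$ is simply branched, apart from at most two fibers with total ramification at most $8$.

A nontrivial automorphism of this cover would fix the ramification points in the simple fibers, so it would be an involution. The quotient would have degree $d/2\ge6$ over $\PP_x$, and hence ramification at least $10$. All of this would lie in non-simple fibers, which is impossible. Thus $G$ acts trivially on $C_0$. The family of smooth covers obtained by contracting all other components therefore descends to the coordinates $(s,y)$.

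If the tree has no edge, the map to $\sM_{0,w}$ is regular in $(s,y)$, and $a\ge1$. Otherwise let $e$ be an edge at $x$, and fix the coordinates $y$. Near a point of $C_0$ over $e$ the cover is $z\mapsto z^m+s\,v(z,s)$, with $v$ holomorphic. For $m\ge2$ its critical values are $s\,v(0,s)+O(s^{m/(m-1)})$. The length $l_e$ is the least order in $s$ of a difference of two branch points beyond $e$. So $l_e\ge1$, and $l_e\ge\frac32$ if $e$ is triple. Hence $c_el_e\ge1$, a contradiction.
\end{proof}

\begin{theorem}\label{neg}
For $g\ge13$ the variety $\sW^1_{g,g-1}$ is not uniruled.
\end{theorem}

\begin{proof}
Otherwise there is a free rational curve $B\to X$, and $K_X\cdot B<0$. After a general deformation, $B$ passes through a general point, avoids any given subset of codimension $2$, and meets any given divisor transversally \cite[II.3]{Ko}. Apply Proposition \ref{global} to a component of its preimage in $X'$. By \eqref{can} and Lemma \ref{local},
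$$
K_X\cdot B\ \ge\ \sum_D\Bigl(a_D-1+\sum_ec_el_e\Bigr)(D\cdot B)\ \ge\ 0,
$$
a contradiction.
\end{proof}

Since $\sH_{g,g-1}$ dominates $\sW^1_{g,g-1}$, this proves Theorem \ref{main}(3).

\begin{remark}
Neither method reaches $\sH_{12,11}$. A general curve of genus $12$ lies on no K3 surface, and its hyperplane sections are special among self-associated sets. In the other direction, \eqref{slope} would call for an effective divisor of slope at most $41/6$ on $\Mbar_{12}$, which we do not have.
\end{remark}

\begin{thebibliography}{CHM}

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. 256 (1981).

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.

\bibitem[Ba]{Ba} I. Barros, \emph{Geometry of the moduli space of $n$-pointed K3 surfaces of genus 11}, arXiv:1705.05290.

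\bibitem[CKV]{CKV} S. Casalaina-Martin, J. Kass and F. Viviani, \emph{The singularities and birational geometry of the compactified universal Jacobian}, Algebr. Geom. 4 (2017).

\bibitem[CHM]{CHM} C. Ciliberto, J. Harris and R. Miranda, \emph{On the surjectivity of the Wahl map}, Duke Math. J. 57 (1988).

\bibitem[CM]{CM} C. Ciliberto and R. Miranda, \emph{On the Gaussian map for canonical curves of low genus}, Duke Math. J. 61 (1990).

\bibitem[CoM]{CoM} M. Coppens and G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991).

\bibitem[DS]{DS} H. Damadi and F.-O. Schreyer, \emph{Unirationality of the Hurwitz space $\mathcal H_{9,8}$}, arXiv:1708.03291.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. 90 (1987).

\bibitem[EP]{EP} D. Eisenbud and S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000).

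\bibitem[Fa]{Fa} G. Farkas, \emph{Effective divisors on Hurwitz spaces}, arXiv:1804.01898.

\bibitem[FM]{FM} G. Farkas and S. Mullane, \emph{On the Kodaira dimension of Hurwitz spaces}, arXiv:2101.12264.

\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{The universal theta divisor over the moduli space of curves}, arXiv:1009.0184.

\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{The universal K3 surface of genus 14 via cubic fourfolds}, arXiv:1607.08260.

\bibitem[Ge]{Ge} F. Geiss, \emph{The unirationality of Hurwitz spaces of 6-gonal curves of small genus}, arXiv:1109.3603; and PhD thesis, Universit\"at des Saarlandes, 2013.

\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[KT]{KT} H. Keneshlou and F. Tanturri, \emph{The unirationality of the Hurwitz schemes $\mathcal H_{10,8}$ and $\mathcal H_{13,7}$}, arXiv:1712.04899.

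\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[La]{La} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem[Ma]{Ma} S. Ma, \emph{Mukai models and Borcherds products}, arXiv:1909.03946.

\bibitem[Mi]{Mi} T. Miyata, \emph{Invariants of certain groups I}, Nagoya Math. J. 41 (1971).

\bibitem[M1]{M1} S. Mukai, \emph{Curves and K3 surfaces of genus eleven}, in: Moduli of vector bundles, Dekker, 1996.

\bibitem[M2]{M2} S. Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math. 172 (2010).

\bibitem[RO1]{RO1} \'A. D. R\'ios Ortiz, \emph{Canonical curves from self-associated points}, arXiv:2612.13979.

\bibitem[RO2]{RO2} \'A. D. R\'ios Ortiz, \emph{The moduli of curves is stably rational for $g\le10$}, arXiv:2612.18104.

\bibitem[ST]{ST} F.-O. Schreyer and F. Tanturri, \emph{Matrix factorizations and curves in $\mathbb P^4$}, arXiv:1611.03669.

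\bibitem[Wa]{Wa} J. Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. 6 (1997); arXiv:alg-geom/9601027.

\end{thebibliography}

\end{document}
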